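# A short proof of the optimal dimension dependence of the Metropolis-Adjusted Langevin Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chewi, Lu, Ahn, Cheng, Le Gouic and Rigollet proved that the Metropolis-Adjusted Langevin Algorithm (MALA) has worst-case warm-start mixing time $\widetilde\Theta(d^{1/2})$ over log-smooth, strongly log-concave targets in dimension $d$. Existing proofs of the upper bound first estimate the rejection probability, by stochastic calculus or through the leapfrog energy error, and then pass through isoperimetry and $s$-conductance. We replace both stages by one conditioning: given half of the proposal noise, a MALA step is nearly an independent draw from a strongly log-concave distribution. Two short lemmas then give a recursion for the chi-squared divergence. We also reduce the matching lower bound to the estimation of one Fourier coefficient in dimension one.

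## 1 Introduction

MALA is a standard method for drawing accurate samples from a density $\pi\propto\exp(-V)$ on $\mathbb R^d$. Its cost is determined by the largest step size at which proposals are still accepted. For smooth and strongly convex $V$ and a warm start, Chewi et al. (2021) found this step size to be $d^{-1/2}$, up to lower-order factors, and the mixing time to be correspondingly $d^{1/2}$.

The difficulty is a cancellation. At step size $h$, the logarithm of the acceptance ratio consists of terms of size $hd$, whose sum is typically only of size $h\sqrt d$. No third derivative of $V$ is available to exhibit this by Taylor expansion. We therefore ask:

> Is there a representation of MALA in which this cancellation requires no computation?

Such a representation is obtained by adding the Gaussian noise in two halves and conditioning on the intermediate point. The relevant quantity becomes a likelihood ratio whose logarithm has gradient $\nabla V(y)-\nabla V(x)$. It is nearly constant by concentration of measure, and the constant is close to one because a likelihood ratio has mean one.

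**Related work.** Dwivedi et al. (2019) obtained a mixing time linear in $d$. Chewi et al. (2021) reached $d^{1/2}$ by comparing MALA with the Langevin diffusion, using a projection property of the Metropolis filter, Girsanov's theorem and martingale moment inequalities. Wu, Schmidler and Chen (2022) compared it with Hamiltonian dynamics and identified the minimax rate $\widetilde\Theta(\kappa\sqrt d)$, where $\kappa$ is the condition number. Qin (2026) refined the diffusion comparison, and bounded the $p$-th moment of the rejection probability in the same range of step sizes as (5) below.

The simplest earlier proof known to us is that of Chen and Gatmiry (2023). It bounds the moments of the leapfrog energy error by integrating by parts in position and momentum, with the help of four auxiliary moment lemmas. It then applies an overlap bound, an isoperimetric inequality and the $s$-conductance theorem of Lovász and Simonovits (1993) to the lazy chain.

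Our ingredients have the following sources.

- The splitting of the proposal, and the domination of the resulting auxiliary-variable chain by MALA, are due to Titsias and Papaspiliopoulos (2018).
- The exact Gibbs chain for this auxiliary variable is the proximal sampler of Lee, Shen and Tian (2021). Lemma 5 is a version, with a weaker constant, of its contraction bound by Chen, Chewi, Salim and Wibisono (2022). We prove it by a standard variance decomposition.
- Fan, Yuan and Chen (2023), building on Gopi, Lee and Liu (2022), used concentration of the linearization error of $V$ to implement the proximal sampler at step size $d^{-1/2}$. This is the closest precursor of Lemma 4.
- Comparing two chains outside a rare event is the weak Poincaré method of Andrieu, Lee, Power and Wang (2022).

Altschuler and Chewi (2024) run MALA as a subroutine of the proximal sampler. Here the proximal sampler appears only in the analysis.

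**Our contributions.** We combine these ingredients into a short proof of the upper bound of Chewi et al. (2021), with their step size and in all four of their distances. The chain need not be lazy, and a larger step size gives the rate $\widetilde O(\kappa\sqrt d)$ from the same argument. The only non-elementary inputs are the classical functional inequalities for strongly log-concave measures (Fact 9).

We also give a short proof of their lower bound, on their hard instance. It places no upper limit on the step size and yields an explicit warm start from which mixing is slow.

**Notation.** A measure and its Lebesgue density share one symbol. We write $\phi$ for the density of $\mathcal N(0,hI_d)$, and $\xi,\xi'$ for standard Gaussians independent of everything else. We set $a\wedge b=\min\{a,b\}$.

## 2 Preliminaries

### 2.1 Assumptions

The target is $\pi\propto\exp(-V)$, where $V\in C^2(\mathbb R^d)$ and
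$$\alpha I_d\preceq\nabla^2V\preceq\beta I_d,\qquad 0<\alpha\le1\le\beta,\qquad\kappa:=\beta/\alpha .$$
A density $\propto e^{-U}$ with $U\in C^2$ is called *$m$-strongly log-concave* if $\nabla^2U\succeq mI$.

### 2.2 Metropolis-Adjusted Langevin Algorithm (MALA)

From the state $x$, MALA draws $y$ from $Q(x,\cdot)=\mathcal N(x-h\nabla V(x),2hI_d)$. It moves to $y$ with probability $1\wedge\frac{\pi(y)Q(y,x)}{\pi(x)Q(x,y)}$ and otherwise stays at $x$. Its kernel $T$ thus satisfies
$$\pi(dx)\,T(x,dy)=J(x,y)\,dx\,dy+(\text{a nonnegative measure on }\{x=y\}),\tag{1}$$
where $J(x,y):=\pi(x)Q(x,y)\wedge\pi(y)Q(y,x)$.

Since this measure is symmetric, $T$ is a self-adjoint contraction on $L^2(\pi)$. If the $n$-th iterate has law $\mu_n=f\pi$, then $\mu_{n+1}=(Tf)\pi$. The mixing time in a distance $\mathsf d$ is
$$\tau_{\rm mix}(\varepsilon,\mu_0;\mathsf d):=\inf\{n\ge0:\mathsf d(\mu_n,\pi)\le\varepsilon\}.$$

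For the lower bound we also need the Dirichlet form
$$\mathcal E(f,f):=\mathbb E_\pi[f\,(f-Tf)]=\frac12\iint(f(x)-f(y))^2J(x,y)\,dx\,dy,$$
together with the spectral gap, the conductance and the mean acceptance probability:
$$\lambda:=\inf_{\operatorname{Var}_\pi f>0}\frac{\mathcal E(f,f)}{\operatorname{Var}_\pi f},\qquad
\mathsf C:=\inf_{0<\pi(S)\le1/2}\frac{\int_ST(x,S^{\sf c})\,\pi(dx)}{\pi(S)},\qquad
\bar A:=\iint J .$$

### 2.3 Splitting the proposal

Let $X\sim\pi$ and $Z=X+\sqrt h\,\xi$, and let $\nu$ be the density of $Z$. The law of $X$ given $Z=z$ is
$$\pi_z(x):=\frac{\pi(x)\,\phi(z-x)}{\nu(z)}\propto\exp\Bigl(-V(x)-\frac{\|x-z\|^2}{2h}\Bigr),$$
which is $h^{-1}$-strongly log-concave. Let $Y$ be a second draw from $\pi_Z$, so that **$X$ and $Y$ are i.i.d. given $Z$**.

The MALA proposal results from drawing the new point from $\mathcal N(Z-h\nabla V(X),hI_d)$ instead of $\pi_Z$. The likelihood ratio between these two choices is
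$$r_z(x,y):=\frac{\phi(y-z+h\nabla V(x))}{\pi_z(y)} .$$
Indeed, $Q(x,y)=\int\phi(z-x)\,\phi(y-z+h\nabla V(x))\,dz$ by Gaussian convolution, and so
$$\pi(x)\,Q(x,y)=\int r_z(x,y)\,\pi_z(x)\,\pi_z(y)\,\nu(z)\,dz.\tag{2}$$
The definition of $r_z$ also gives
$$\int r_z(x,y)\,\pi_z(y)\,dy=1,\qquad\nabla_y\log r_z(x,y)=\nabla V(y)-\nabla V(x).\tag{3}$$

## 3 The Gaussian case

The following example illustrates the cancellation and is not used in the proofs. Let $V(x)=\|x\|^2/2$ and $h\le1$. Then $\pi_z=\mathcal N(\frac z{1+h},\frac h{1+h}I_d)$, and for every $z$ the conditional law of $\log r_z(X,Y)$ is that of
$$\frac h{2(1+h)}\|\xi-\xi'\|^2-\frac h2\|\xi\|^2-\frac d2\log(1+h).$$
Each term has size $hd$, but the sum has mean $O(h^2d)$ and standard deviation $O(h\sqrt d)$. Thus $r_z(X,Y)$ is typically close to one when $h\ll d^{-1/2}$. For a general potential, the identities (3) take the place of this formula.

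## 4 Upper bound

**Definition 1** (warm start). A distribution $\mu_0$ is *$M_0$-warm* if $\mu_0\le M_0\pi$ as measures.

**Theorem 2.** *Let $\pi$ be as in Section 2.1, let $\mu_0$ be $M_0$-warm, and let $0<\varepsilon<M_0$. Put $L:=\log(d\kappa M_0/\varepsilon)$ and fix $0<c\le10^{-3}$. If $h$ is either of the step sizes*
$$h_1:=\frac{c\,\alpha^{1/2}}{\beta^{4/3}d^{1/2}L},\qquad h_2:=\frac c{\beta\sqrt{L(d+L)}},$$
*then for every $\mathsf d\in\{\mathrm{TV},\sqrt{\mathrm{KL}},\sqrt{\chi^2},\sqrt\alpha\,W_2\}$,*
$$\tau_{\rm mix}(\varepsilon,\mu_0;\mathsf d)\le\frac{19}{\alpha h}\log\frac{M_0}\varepsilon.\tag{4}$$

Since $L\le2\log(d\kappa+M_0/\varepsilon)$, the choice $h=h_1$ gives
$$\tau_{\rm mix}(\varepsilon,\mu_0;\mathsf d)\lesssim\frac{\beta^{4/3}d^{1/2}}{\alpha^{3/2}}\log\Bigl(\frac{M_0}\varepsilon\Bigr)\log\Bigl(d\kappa+\frac{M_0}\varepsilon\Bigr).$$
This is the upper bound of Chewi et al. (2021). The choice $h=h_2$ gives $\kappa\sqrt{L(d+L)}\,\log(M_0/\varepsilon)$, which is the rate of Wu, Schmidler and Chen (2022) up to logarithms.

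Theorem 2 follows by choosing $p$ in the next estimate.

**Proposition 3.** *Let $\mu_0$ be $M_0$-warm, let $p\ge1$, and suppose that*
$$0<h\le\frac1{4\beta\sqrt{p(d+p)}}.\tag{5}$$
*Then for all $n\ge0$,*
$$\chi^2(\mu_n\,\|\,\pi)\le e^{-\alpha hn/9}\,\chi^2(\mu_0\,\|\,\pi)+\frac{6M_0^2}{\alpha h}\,e^{-p/2}.$$

The proof rests on two lemmas. The first says that, outside a rare event, MALA proposes each move with at least a constant fraction of the weight given to it by exact resampling from $\pi_Z$.

**Lemma 4.** *If $p\ge1$ and (5) holds, then $\mathbb P\{r_Z(X,Y)<1/e\}\le e^{-p/2}$.*

Because $X$ and $Y$ are exchangeable given $Z$, the same bound holds for $r_Z(Y,X)$. This takes care of the Metropolis filter. The second lemma says that exact resampling refreshes a fraction of order $\alpha h$ of the variance.

**Lemma 5.** *If $h\le1/\alpha$, then every bounded measurable $f$ satisfies*
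$$\mathbb E\operatorname{Var}_{\pi_Z}f\ge\frac{\alpha h}3\operatorname{Var}_\pi f .$$

All four statements are proved in Appendix A.

## 5 Lower bound

We use the hard instance of Chewi et al. (2021), with the frequency left as a parameter. For $\omega\ge1$, let
$$V(x)=\sum_{i=1}^dv(x_i),\qquad v(t):=\frac{t^2}2-\frac{\cos(\omega t)}{2\omega^2}.\tag{6}$$
Then $1/2\le v''\le3/2$. The first result shows that large steps are rarely accepted.

**Theorem 6.** *For the potential (6) and every $h\ge\omega^{-2}\log(24\omega^2)$,*
$$\mathsf C\le2\bar A\le2\exp\Bigl(-\frac d{5000\,\omega^4}\Bigr).$$

Fix $\delta\in(0,1/18)$ and take $\omega=d^{1/4-\delta}$. If $h\ge d^{-1/2+3\delta}$, then $h\omega^2\ge d^\delta$, so the hypothesis holds once $d$ is large in terms of $\delta$. For the remaining $d$ we have $\mathsf C\le1$. This recovers the bound $\mathsf C\lesssim\exp[-\Omega(d^{4\delta})]$ of Chewi et al. (2021), without their restriction $h\le d^{-1/3}$.

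The second result includes their bound $\lambda\lesssim h$, which handles small steps.

**Theorem 7.** *For the potential (6) and every $h>0$, we have $\lambda\le14\,(h\wedge\bar A)$. Moreover, the $2$-warm start $\mu_0(x)=(1+\sin x_1)\,\pi(x)$ satisfies*
$$\tau_{\rm mix}(1/28,\mu_0;\mathrm{TV})\ge\frac1{28\,(h\wedge\bar A)} .$$

**Corollary 8.** *Let $d$ be large and $\omega^4=d/(5000\log d)$. For this target and warm start, and for every $h>0$,*
$$\tau_{\rm mix}(1/28,\mu_0;\mathrm{TV})\gtrsim\frac{d^{1/2}}{(\log d)^{3/2}} .$$

The proofs are in Appendix B. Theorem 2 and Corollary 8 together give the rate $\widetilde\Theta(d^{1/2})$.

## 6 Conclusion

Below the step size $d^{-1/2}$, MALA inherits the convergence of an exact Gibbs sampler. Above it, the proposal noise can erase oscillations of the target that the Metropolis filter must preserve. We end with two questions.

**Finer smoothness parameters.** The theorem of Chen and Gatmiry (2023) is stated under isoperimetry and in terms of the trace of $\nabla^2V$. We have not treated that generality. Does the present argument extend to it at comparable length?

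**Larger steps for smoother targets.** For the standard Gaussian, Chewi et al. (2021) show that MALA tolerates $h\approx d^{-1/3}$, whereas Section 3 shows that our comparison stops at $d^{-1/2}$. Is there another auxiliary variable that captures the benefit of higher-order smoothness?

## Appendix A. Proof of the upper bound

### A.1 High-level overview of the proof

Section A.2 records standard facts. Sections A.3 and A.4 prove Lemmas 4 and 5. Section A.5 combines them into a one-step recursion, and Section A.6 chooses the parameters.

### A.2 Standard facts about strongly log-concave measures

**Fact 9** (Bakry, Gentil and Ledoux, 2014, Corollaries 4.8.2 and 5.7.2 and Theorem 9.6.1). *Let $\rho$ be $\sigma^{-1}$-strongly log-concave and let $g$ be locally Lipschitz.*

1. *(Poincaré) If $g\in L^2(\rho)$, then $\operatorname{Var}_\rho g\le\sigma\,\mathbb E_\rho\|\nabla g\|^2$.*
2. *(Log-Sobolev) If $g$ is bounded and $\mu\propto e^g\rho$, then $\mathrm{KL}(\mu\,\|\,\rho)\le\frac\sigma2\,\mathbb E_\mu\|\nabla g\|^2$.*
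3. *(Talagrand) Every probability measure $\mu$ satisfies $W_2^2(\mu,\rho)\le2\sigma\,\mathrm{KL}(\mu\,\|\,\rho)$.*

We use the log-Sobolev inequality in a form due to Bobkov and Götze (1999): for locally Lipschitz $g\in L^1(\rho)$,
$$\mathbb E_\rho\exp(g-\mathbb E_\rho g)\le\mathbb E_\rho\exp(\sigma\|\nabla g\|^2).\tag{7}$$

For completeness, here is its proof. Suppose that the right side is $e^K<\infty$. By truncation and Fatou's lemma we may assume that $g$ is bounded. For $0<t\le1$, put $\psi(t)=\log\mathbb E_\rho e^{tg}$, $\rho_t\propto e^{tg}\rho$ and $H_t=\mathrm{KL}(\rho_t\,\|\,\rho)$. The log-Sobolev inequality and the Gibbs variational principle give
$$H_t\le\frac{t^2}2\,\mathbb E_{\rho_t}[\sigma\|\nabla g\|^2]\le\frac{t^2}2\,(H_t+K).$$
Hence $(\psi(t)/t)'=H_t/t^2\le K$. Integrating over $(0,1]$ gives $\psi(1)-\mathbb E_\rho g\le K$, which is (7).

### A.3 Concentration of the likelihood ratio

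*Proof of Lemma 4.* Condition throughout on $Z=z$, so that $X$ and $Y$ are i.i.d. with law $\pi_z$. For this law, (7) holds with $\sigma=h$.

Fix $x$, and put
$$F:=\log r_z(x,\cdot),\qquad m:=\mathbb EF(Y),\qquad G(s):=\mathbb E\exp(s\beta^2h\|Y-x\|^2).$$
By (3), $\|\nabla F(y)\|\le\beta\|y-x\|$. In particular, $F$ grows at most quadratically and $m$ is finite. Applying (7) to $tF$ gives
$$\mathbb Ee^{tF(Y)}\le e^{tm}\,G(t^2)\qquad\text{for all }t\in\mathbb R .$$
At $t=1$ the left side equals one by (3), so $e^{-m}\le G(1)$. Now take $t=-p$. Jensen's inequality and $p\ge1$ yield
$$\mathbb E\,r_z(x,Y)^{-p}\le G(1)^p\,G(p^2)\le G(p^2)^2\le G(2p^2).$$

Next we average over $x\sim\pi_z$. Applied to linear functions, (7) gives $\mathbb Ee^{\langle u,X-Y\rangle}\le e^{2h\|u\|^2}$ for all $u\in\mathbb R^d$. Therefore
$$\begin{aligned}
\mathbb E\,r_z(X,Y)^{-p}
&\le\mathbb E\exp\bigl(2p^2\beta^2h\|X-Y\|^2\bigr)
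=\mathbb E\exp\bigl(2p\beta\sqrt h\,\langle\xi,X-Y\rangle\bigr)\\
&\le\mathbb E\exp\bigl(8p^2\beta^2h^2\|\xi\|^2\bigr)
=(1-16p^2\beta^2h^2)^{-d/2}\\
&\le(1+p/d)^{d/2}\le e^{p/2},
\end{aligned}$$
where we used (5) in the form $16p^2\beta^2h^2\le p/(d+p)$. Markov's inequality gives $\mathbb P\{r_z(X,Y)<1/e\}\le e^{-p/2}$ for every $z$. ∎

### A.4 Conditional variance

*Proof of Lemma 5.* The function $g(z):=\mathbb E_{\pi_z}f$ is smooth and bounded. For a unit vector $u$, differentiation under the integral gives
$$\langle u,\nabla g(z)\rangle=h^{-1}\operatorname{Cov}_{\pi_z}\bigl(f,\langle u,\cdot\rangle\bigr).$$
The Poincaré inequality for $\pi_z$ gives $\operatorname{Var}_{\pi_z}\langle u,\cdot\rangle\le h$. By Cauchy–Schwarz, $\|\nabla g(z)\|^2\le h^{-1}\operatorname{Var}_{\pi_z}f$.

The pair $(X,Z-X)$ has law $\pi\otimes\mathcal N(0,hI_d)$, which is $\alpha$-strongly log-concave because $h\le1/\alpha$. Its Poincaré inequality, applied to $(x,w)\mapsto g(x+w)$, gives $\operatorname{Var}g(Z)\le\frac2\alpha\,\mathbb E\|\nabla g(Z)\|^2$. By the law of total variance,
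$$\operatorname{Var}_\pi f=\mathbb E\operatorname{Var}_{\pi_Z}f+\operatorname{Var}g(Z)\le\Bigl(1+\frac2{\alpha h}\Bigr)\mathbb E\operatorname{Var}_{\pi_Z}f\le\frac3{\alpha h}\,\mathbb E\operatorname{Var}_{\pi_Z}f.\qquad∎$$

### A.5 Decay of the chi-squared divergence

*Proof of Proposition 3.* Write $\mu_n=f\pi$ and $D_n:=\chi^2(\mu_n\,\|\,\pi)=\operatorname{Var}_\pi f$. Since $T$ is a Markov operator, both $f=T^n(\mu_0/\pi)$ and $Tf$ take values in $[0,M_0]$. Expanding the square shows that
$$D_n-D_{n+1}=\mathbb E_\pi f^2-\mathbb E_\pi(Tf)^2=\iint\bigl(f(y)-Tf(x)\bigr)^2\,\pi(dx)\,T(x,dy).$$
By (2) and the same identity with $x$ and $y$ exchanged,
$$J(x,y)\ge\int\bigl(r_z(x,y)\wedge r_z(y,x)\bigr)\,\pi_z(x)\,\pi_z(y)\,\nu(z)\,dz .$$
Let $R:=r_Z(X,Y)\wedge r_Z(Y,X)$. By Lemma 4 and exchangeability, $\mathbb P\{R<1/e\}\le2e^{-p/2}$. Using (1), we obtain
$$D_n-D_{n+1}\ge\mathbb E\bigl[R\,(f(Y)-Tf(X))^2\bigr]\ge\frac1e\Bigl(\mathbb E\bigl[(f(Y)-Tf(X))^2\bigr]-2M_0^2e^{-p/2}\Bigr).$$

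Given $(X,Z)$, the value $Tf(X)$ is a constant and $Y$ has law $\pi_Z$. The last expectation is therefore at least $\mathbb E\operatorname{Var}_{\pi_Z}f$. Since (5) implies $\alpha h\le1/4$, Lemma 5 bounds this below by $\alpha hD_n/3$. Thus
$$D_{n+1}\le\Bigl(1-\frac{\alpha h}{3e}\Bigr)D_n+\frac2e\,M_0^2e^{-p/2}.$$
Iterate, sum the geometric series, and use $3e\le9$. ∎

### A.6 From chi-squared to the mixing time

*Proof of Theorem 2.* We have $2\,\mathrm{TV}\le\sqrt{\chi^2}$ and $\mathrm{KL}\le\chi^2$, and Fact 9 gives $\alpha W_2^2\le2\,\mathrm{KL}$. It therefore suffices to reach $D_n\le\varepsilon^2/2$.

A function with values in $[0,M_0]$ has variance at most $M_0^2/4$, so $D_0\le M_0^2/4$. If $M_0/\varepsilon\le\sqrt2$, the mixing time is zero. Otherwise $L\ge\log(M_0/\varepsilon)>1/3$, and hence $d+L\le4dL$. Since also $\kappa^{-1/2}\le\alpha^{1/2}\beta^{-1/3}\le1$, both step sizes satisfy
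$$\frac c{2\beta L\sqrt{\kappa d}}\le h\le\frac{2c}{\beta\sqrt{L(d+L)}} .$$

Take $p:=L/(8c)\ge41$. The upper bound on $h$ implies (5). The lower bound gives
$$\frac{24M_0^2}{\alpha h\varepsilon^2}\le384\,p\,\kappa^{3/2}d^{1/2}\,\frac{M_0^2}{\varepsilon^2}\le384\,p\,e^{2L}\le e^{p/2},$$
because $384p\le e^{p/4}$ and $2L\le p/4$.

The second term in Proposition 3 is thus at most $\varepsilon^2/4$. So is the first, once $n\ge\frac{18}{\alpha h}\log\frac{M_0}\varepsilon$. Finally, $\frac1{\alpha h}\log\frac{M_0}\varepsilon\ge1$, so rounding up gives (4). ∎

## Appendix B. Proof of the lower bound

### B.1 High-level overview of the proof

We bound $\bar A$ using $a\wedge b\le\sqrt{ab}$. Chewi et al. (2021) use this inequality for the Gaussian target and point to Hairer, Stuart and Vollmer (2014). We integrate it over the starting point as well as the proposal. The result is a Hellinger affinity, which factorizes over coordinates, as in classical testing bounds (Tsybakov, 2009, Chapter 2). It then suffices to find one bounded function whose mean changes under a one-dimensional proposal step.

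Throughout this appendix, $U$ has density proportional to $e^{-v}$ on $\mathbb R$, and $U':=U-hv'(U)+\sqrt{2h}\,\xi$. Put $s:=1/(2\omega^2)\le1/2$. For bounded $g$,
$$\mathbb Eg(U)=\frac{\mathbb E[g(\xi)\,e^{s\cos(\omega\xi)}]}{\mathbb E\,e^{s\cos(\omega\xi)}}.\tag{8}$$

### B.2 Upper bound on the acceptance probability

*Proof of Theorem 6.* The half-space $\{x_1>0\}$ has mass $1/2$, so $\mathsf C\le2\bar A$.

Let $P$ and $P^*$ be the densities of $(U,U')$ and $(U',U)$, and put $b:=\iint\sqrt{PP^*}$. The target and the proposal both factorize over coordinates, so
$$\bar A\le\iint\sqrt{\pi(x)Q(x,y)\,\pi(y)Q(y,x)}\,dx\,dy=b^d .$$
Let $\Delta:=\mathbb E\cos(\omega U)-\mathbb E\cos(\omega U')$. By Cauchy–Schwarz,
$$\Delta^2\le\Bigl(\iint|P-P^*|\Bigr)^2\le\iint\bigl(\sqrt P-\sqrt{P^*}\bigr)^2\iint\bigl(\sqrt P+\sqrt{P^*}\bigr)^2=4(1-b^2).$$
Hence $\bar A\le\exp(-d\Delta^2/8)$, and it remains to bound $\Delta$ from below.

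For the proposal, integrating out the Gaussian noise gives
$$\mathbb E\cos(\omega U')=e^{-h\omega^2}\,\mathbb E\cos\bigl(\omega(U-hv'(U))\bigr)\le e^{-h\omega^2}\le\frac1{24\omega^2}.$$

For the target, let $W:=\cos(\omega\xi)$. Then $\mathbb EW=e^{-\omega^2/2}\ge0$ and $\mathbb EW^2=(1+e^{-2\omega^2})/2\ge1/2$. The mean value theorem gives $We^{sW}\ge W+se^{-s}W^2$. By (8),
$$\mathbb E\cos(\omega U)\ge\frac{se^{-s}/2}{e^s}\ge\frac1{4e\,\omega^2}\ge\frac1{12\omega^2}.$$

Thus $\Delta\ge1/(24\omega^2)$, and $\bar A\le\exp(-d/(4608\,\omega^4))$. ∎

### B.3 Upper bound on the spectral gap

*Proof of Theorem 7.* Let $f(x):=\sin x_1$. By symmetry $\mathbb E_\pi f=0$, and (8) gives
$$\mathbb E_\pi f^2\ge e^{-2s}\,\mathbb E\sin^2\xi\ge\frac{1-e^{-2}}{2e}\ge\frac17 .$$

Since $|f|\le1$, we have $\mathcal E(f,f)\le2\bar A$. Since $f$ is a $1$-Lipschitz function of $x_1$ and $J(x,y)\le\pi(x)Q(x,y)$, we also have
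$$\mathcal E(f,f)\le\frac12\,\mathbb E(U'-U)^2=h+\frac{h^2}2\,\mathbb Ev'(U)^2\le h+\frac34h^2 .$$
Here $\mathbb Ev'(U)^2=\mathbb Ev''(U)\le3/2$ by integration by parts. As $\bar A\le1$, the two estimates give $\mathcal E(f,f)\le2(h\wedge\bar A)$ for every $h>0$. Hence $\lambda\le14(h\wedge\bar A)$.

Now start from $\mu_0=(1+f)\pi$, so that $\mu_n=(1+T^nf)\pi$. The inequality $t^n\ge1-n(1-t)$ holds on $[-1,1]$, which contains the spectrum of $T$. Therefore
$$2\,\|\mu_n-\pi\|_{\rm TV}\ge\mathbb E_\pi[f\,T^nf]\ge\mathbb E_\pi f^2-n\,\mathcal E(f,f)\ge\frac17-2n\,(h\wedge\bar A).$$
If $\|\mu_n-\pi\|_{\rm TV}\le1/28$, it follows that $n\ge1/(28(h\wedge\bar A))$. ∎

*Proof of Corollary 8.* If $h\ge\omega^{-2}\log(24\omega^2)$, then Theorem 6 gives $\bar A\le1/d$. Otherwise $h\lesssim d^{-1/2}(\log d)^{3/2}$. In either case Theorem 7 gives the claim. ∎
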